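\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cs}{{\C^\times}}
\newcommand{\tX}{\tilde X}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\IH}{I\!H}
\newcommand{\Ker}{\operatorname{Ker}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}
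\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\vir}{\mathrm{vir}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\Large\bf Quantum cohomology at $q=1$\\ for arbitrary conical symplectic resolutions}
\bigskip

{\small
\begin{quote}
\noindent{\em Abstract.}
McBreen and Proudfoot conjectured that the intersection cohomology of a symplectic cone is a specialization of the quantum cohomology of its resolution, and proved this for hypertoric varieties. We compute the kernel of their specialization map for every conical symplectic resolution: it is the image of the residue of quantum multiplication by divisors. In particular, intersection cohomology always injects. The map is always surjective after inverting $\hbar$, and it is surjective modulo $\hbar$-torsion when a Hamiltonian torus has finitely many fixed points.
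\end{quote}}

\section{Introduction}

Let $\tX\to X$ be a conical symplectic resolution, with equivariant cohomology $H$. McBreen and Proudfoot \cite{MP} construct a ring $R'$ by setting $q=1$ in a polynomial form of the quantum cohomology of $\tX$ and dividing by the annihilator of the conical equivariant parameter $\hbar$. They conjecture that the natural map $\psi:H\to R'$ is surjective, and that its kernel is the canonical complement to the intersection cohomology of $X$. Their main theorem proves this for hypertoric varieties. In this paper we analyze $\psi$ with no assumption on $\tX$ (Theorem \ref{general}), and obtain a finer result when a Hamiltonian torus acts with isolated fixed points (Theorem \ref{isolated}).

The interest of the conjecture is that it puts a product on intersection cohomology. Such products have been found by other means for hypertoric varieties by Braden and Proudfoot \cite{BP}, and for Schubert varieties in the affine Grassmannian by Hausel \cite{Hau}, building on \cite{FFR}. On the quantum side, multiplication by divisors is known in many families \cite{BMO,MO,MS,Dan}. The proof in \cite{MP}, however, uses a presentation of the entire quantum cohomology ring. A general argument has to control multiplication by classes of higher degree without any formula for it; compare \cite[Remark 4.1]{KMP}.

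Our answer is expressed through one operator. We show that quantum multiplication by a divisor has at worst a simple pole at $q=1$, and we write $\hbar\Omega$ for its residue. Then the kernel of $\psi$ is exactly the image of $\Omega$. This gives one of the two conjectured inclusions in all cases, and reduces the other to computing the rank of $\Omega$. Moreover, $\psi$ is always surjective once $\hbar$ is inverted. With isolated fixed points, it is enough to discard $\hbar$-torsion, so that $H/\Im(\Omega)$ is a graded ring. For slices in simply laced affine Grassmannians we identify this ring with intersection cohomology, as \cite{MP} anticipated (Corollary \ref{slices}). We do not prove the conjecture as stated; Section \ref{sec:comparison} says exactly what is missing.

The main idea is that a Seidel operator for the conical action clears all of the denominators in the quantum product, and is invertible on the part of cohomology that survives at $q=1$. Section \ref{sec:statement} states the results and Section \ref{sec:proofs} proves them. The clearing of denominators is a vanishing theorem for Gromov--Witten invariants, whose proof uses different methods and occupies the appendix.

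\section{Statement of the results}\label{sec:statement}

Cohomology has complex coefficients unless we say otherwise.

\subsection{Conical symplectic resolutions}

Let $\tX$ be a smooth symplectic variety of dimension $2d>0$ that is a projective resolution of $X=\Spec\C[\tX]$. Suppose that $\cs$ acts, that the symplectic form has weight $w>0$, and that all nonconstant homogeneous functions have positive weight. Let $G$ be a connected reductive group, possibly trivial, with a Hamiltonian action commuting with $\cs$. Choose a maximal torus $T\subset G$, and put $\bG=G\times\cs$ and $\bT=T\times\cs$. We write
$$S:=H^*_\bG(*)=H^*_G(*)[\hbar],\qquad H:=H^*_\bG(\tX),\qquad K:=\operatorname{Frac}H^*_\bT(*).$$
The odd cohomology of $\tX$ vanishes \cite[2.5]{BPW}, so $H$ is a free $S$-module and $H^*_\bT(\tX)$ is obtained from it by extension of scalars. We fix an $S$-basis of $H$ and regard operators as matrices. We also fix a linear lift of $H^2(\tX)$ to $H^2_\bG(\tX)$, and call its elements {\bf divisors}.

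\subsection{Steinberg operators}

The Steinberg variety $Z=\tX\times_X\tX$ has dimension $2d$. Let $Z_1,\ldots,Z_r$ be its components of that dimension other than the diagonal, and let $L_1,\ldots,L_r$ be the corresponding operators on $H$. By \cite[2.3]{MP},
\begin{equation}\label{bbd}
H=\IH^*_\bG(X)\oplus V,\qquad\text{where}\quad \IH^*_\bG(X)=\bigcap_i\Ker(L_i)\quad\text{and}\quad V:=\sum_i\Im(L_i).
\end{equation}
Call an operator {\bf symmetric} if it is induced by a real linear combination of $Z_1,\ldots,Z_r$ that is invariant under exchanging the two factors.

\begin{lemma}\label{semisimple}
A symmetric operator is annihilated by a polynomial with distinct real roots.
\end{lemma}

\begin{proof}
The real convolution algebra of $Z$ acts faithfully on the sum, over symplectic leaves, of the top homology groups of the fibers of $\tX\to X$. Exchanging the factors corresponds to taking adjoints for the intersection forms \cite[\S 8.9]{CG}. These forms are definite \cite{dCM}, so the spectral theorem applies.
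\end{proof}

\subsection{Quantum cohomology}

Let $H_2$ denote $H_2(\tX;\Z)$ modulo torsion, and let $\Lambda\subset\C[H_2]$ be the semigroup ring of effective classes. Fix {\em any} homomorphism $\kappa:H_2\to\Z/2\Z$, and replace $q^\beta$ by $(-1)^{\kappa(\beta)}q^\beta$ in all generating functions. (A particular $\kappa$ is prescribed in \cite{MP}.) Write $*$ for the resulting quantum product, and $Q$ for the $\Lambda$-algebra generated by $H$ under $*$. Put
$$R:=Q\big/\langle 1-q^\beta\mid\beta\text{ effective}\rangle,\qquad R':=R/\operatorname{Ann}(\hbar),\qquad R'':=R\Big/\bigcup_k\operatorname{Ann}(\hbar^k).$$
Thus $R''$ is the image of $R'$ in $R[\hbar^{-1}]$. Let $\psi:H\to R'$ be the natural map. The conjecture \cite[2.5]{MP} has two parts: $\psi$ is surjective, and $\Ker(\psi)=V$.

Braverman, Maulik, and Okounkov \cite[\S\S 1, 4, 5]{BMO} show that, for every divisor $D$,
\begin{equation}\label{divisor}
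D*{}\;=\;D\cup{}+\hbar\sum_{\alpha\in\Phi}(D,\alpha)\,\ell_\alpha(q^\alpha).
\end{equation}
Here $\Phi\subset H_2$ is a finite set of pairwise non-proportional primitive classes, and $\ell_\alpha(x)$ is a power series. Its coefficients are rational multiples of the pushforwards of reduced virtual classes of two-pointed rational curves, so they are symmetric operators.

\begin{proposition}\label{simple}
Each $\ell_\alpha(x)$ is a rational function with at most a simple pole at $x=1$.
\end{proposition}

We may therefore define symmetric operators
$$\Omega_\alpha:=\lim_{x\to1}(1-x)\ell_\alpha(x)\qquad\text{and}\qquad\Omega:=\sum_{\alpha\in\Phi}\Omega_\alpha.$$
By Lemma \ref{semisimple} and \eqref{bbd}, we have $H=\Ker(\Omega)\oplus\Im(\Omega)$, with $\IH^*_\bG(X)\subset\Ker(\Omega)$ and $\Im(\Omega)\subset V$.

\begin{theorem}\label{general}
Let $\tX$ be any conical symplectic resolution.
\begin{enumerate}
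\item We have $\Ker(\psi)=\Im(\Omega)=\sum_\alpha\Im(\Omega_\alpha)$. In particular, $\psi$ embeds $\IH^*_\bG(X)$ in $R'$, and $\Ker(\psi)=V$ if and only if $\rk\Ker(\Omega)=\dim\IH^*(X)$.
\item The map $\psi$ induces an isomorphism $\Ker(\Omega)[\hbar^{-1}]\cong R'[\hbar^{-1}]$.
\item If $Q$ is generated over $S\otimes\Lambda$ by divisors, then $\psi$ is surjective.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{isolated}
Suppose that $\tX^T$ is finite. Then $\psi$ induces an isomorphism of graded $S$-modules $H/\Im(\Omega)\cong R''$. If in addition $\dim H^2(\tX)=1$, then $\psi$ is surjective and $R'=R''$.
\end{theorem}

\begin{corollary}\label{slices}
Let $\lambda_1,\ldots,\lambda_l$ be minuscule coweights of a simply laced simple group with maximal torus $T$, let $\lambda$ be their sum, and let $\mu<\lambda$ be dominant. Let $X$ be the slice to $\operatorname{Gr}^\mu$ in $\overline{\operatorname{Gr}}{}^\lambda$, let $\tX$ be its convolution resolution, and choose the signs of the quantum parameters as in \cite{Dan}. Then $\Ker(\psi)=V$, and $\IH^*_\bT(X)\cong R''$ is a graded commutative $S$-algebra.
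\end{corollary}

\begin{example}\label{projective}
For $\tX=T^*\PP^m$ with its maximal torus, $H=S[x]/\langle p(x)\rangle$ with $p$ monic of degree $m+1$. For one choice of $\kappa$, the quantum relation is $p(x)=q\,p(x-\hbar)$. The image of $\Omega$ is then spanned by $f=\hbar^{-1}\big(p(x)-p(x-\hbar)\big)$, and $R'=S[x]/\langle f\rangle$ is the intersection cohomology. For the other choice the pole moves to $q=-1$, so $\Omega=0$ and $\psi$ is an isomorphism. Thus the rank condition in Theorem \ref{general}(1) is not automatic.
\end{example}

\section{The specialization}\label{sec:proofs}

In this section we prove the statements above, using Theorem \ref{vanishing} of the appendix.

\subsection{The Seidel operator}

Let $\cY\to\mathbb A^1$ be the twistor deformation of $\tX$, and let $E\to\PP^1$ be the bundle with fiber $\cY$ defined by the $n^{\text{th}}$ power of the conical action, where $n=2d$; see Section \ref{sec:twistor}. Restriction identifies $H^*_\bT(\cY)$ with $H^*_\bT(\tX)$. It respects quantum products, because virtual classes are compatible with restriction to a fiber. Let $\iota:\cY\to E$ be the inclusion of a fiber, fix a section class $\sigma_0$, and set
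$$\langle\gamma_1,\gamma_2,\gamma_3\rangle:=\sum_\sigma q^{\sigma-\sigma_0}\,\langle\iota_*\gamma_1,\iota_*\gamma_2,\iota_*\gamma_3\rangle^E_{0,3,\sigma}.$$
The sum is over classes of degree one over $\PP^1$, and the invariants are defined by localization. The {\bf Seidel operator} $s$ \cite{Sei} is given by $(s\gamma_1,\gamma_3)=\langle\gamma_1,1,\gamma_3\rangle$, where $(\,,)$ is the $K$-valued Poincar\'e pairing of $\cY$. We have
\begin{equation}\label{three}
\langle\gamma_1,\gamma_2,\gamma_3\rangle=\big(s(\gamma_1*\gamma_2),\gamma_3\big).
\end{equation}
To see this, extend $\gamma_1$ to a class $\hat\gamma_1$ on $E$ and apply the WDVV equation to $\hat\gamma_1$, $\iota_*\gamma_2$, $\iota_*1$, $\iota_*\gamma_3$. A curve in one fiber does not meet another fiber, so in every nonzero term the section lies on the side not carrying $\hat\gamma_1$. The two sides of the equation are then $\langle\gamma_1*\gamma_2,1,\gamma_3\rangle$ and $\langle\gamma_1*1,\gamma_2,\gamma_3\rangle$.

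We also need the shift operator that deforms $s$; see \cite[\S 8]{MO} and \cite[3.10--3.16]{Iri}. It is the composition of the substitution $\hbar\mapsto\hbar+\epsilon nz$ with a matrix $s+zB+O(z^2)$, where $\epsilon=\pm1$ depends only on conventions. Its product with the shift operator for the opposite cocharacter is a monomial in $q$, so $s$ is invertible. It conjugates $z\partial_D+D*$ to itself up to adding a constant multiple of $z$, where $\partial_Dq^\beta=(D,\beta)q^\beta$. Comparing the coefficients of $z^0$ and $z^1$ gives
\begin{equation}\label{shift}
[s,D*]=0\qquad\text{and}\qquad\partial_Ds=\epsilon n\,s\,\partial_\hbar(D*)+c_Ds+[B,D*]
\end{equation}
for all divisors $D$, with $c_D\in\C$.

\begin{lemma}\label{rational}
For all $\gamma\in H$, the matrices $s$ and $s\circ(\gamma*)$ have entries in $K[H_2]$. Consequently, there is a nonzero $g\in\Lambda$ such that $Q\subset H\otimes\Lambda[g^{-1}]$.
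\end{lemma}

\begin{proof}
The first statement follows from \eqref{three} and Theorem \ref{vanishing}. Since $s$ is invertible, the entries of $\gamma*$ are rational functions of $q$ over $K$. Each entry is also a finite sum of monomials of $H^*_\bT(*)$ times power series with complex coefficients. Evaluating at enough general points of $\operatorname{Lie}(\bT)$ shows that each of these series is rational. Let $g$ be a common denominator as $\gamma$ runs over a basis.
\end{proof}

Now \eqref{shift} is a solvable system of linear equations for $B$ whose coefficients are rational in $q$. We use nothing else about $B$, so we replace it by a rational solution.

\subsection{Residues}

Let $q_0$ be a point of the torus $\Spec\C[H_2]$. We say that a divisor $D$ is {\bf general} (for $q_0$) if no $(D,\alpha)$ is zero, and none of $g$, $\det s$, and the denominators of $B$ vanishes identically on the formal curve $q=q_0e^{tD}$. This holds on a nonempty Zariski open set of divisors.

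\begin{lemma}\label{trace}
Let $D$ be general, and suppose that on this curve $t^m(D*)=\hbar A+O(t)$, where $m\geq1$ and $A$ is a complex multiple of a symmetric operator. Let $c$ be an eigenvalue of $A$, and let $e_c$ be the spectral projector of $t^m(D*)$ over $K[[t]]$ that reduces to the projector onto the $c$-eigenspace.
\begin{enumerate}
\item If $m>1$, then $c=0$.
\item If $m=1$, then the determinant of $s$ on $\Im(e_c)$ vanishes at $t=0$ to order exactly $\epsilon nc\rk(e_c)$. In particular, $\epsilon c\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The projector $e_c$ is a polynomial in $D*$, so it commutes with $s$. Let $\delta$ be the determinant in question, a nonzero element of $K[[t]]$. Multiply the second equation of \eqref{shift} by $e_cs^{-1}$ and take the trace. The commutator contributes nothing, since $e_cs^{-1}$ commutes with $D*$. Also $\tr\big((\partial_\hbar e_c)(D*)\big)=0$, since $\partial_\hbar e_c$ exchanges the image and kernel of $e_c$. Hence
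$$\frac{\delta'}{\delta}=\epsilon n\,\partial_\hbar\tr\big(e_c(D*)\big)+c_D\rk(e_c)=\epsilon nc\rk(e_c)\,t^{-m}+O(t^{1-m}).$$
The left side has at most a simple pole, and its residue is the order of $\delta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{simple}]
Take $D$ ample. By Lemma \ref{rational}, there is a nonzero $h\in\Lambda$ such that $\sum_\alpha(D,\alpha)\,h\,\ell_\alpha(q^\alpha)$ is a polynomial. The exponents in the summand indexed by $\alpha$ lie within bounded distance of the line through $\alpha$, so two summands share only finitely many exponents. Thus each summand is a polynomial, and each $\ell_\alpha$ is rational.

Suppose that $\ell_\alpha$ has a pole of order $m>1$ at $1$. The Taylor coefficients of $\ell_\alpha$ at $0$ lie in the real vector space of symmetric operators, hence so does its leading Laurent coefficient at $1$. That coefficient has a nonzero eigenvalue by Lemma \ref{semisimple}. Choose $q_0$ with $q_0^\alpha=1$ at which all other terms of \eqref{divisor} are regular. Lemma \ref{trace}(1) now gives a contradiction.
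\end{proof}

\subsection{The kernel of \boldmath$\psi$}\label{sec:kernel}

Choose a basis $\{D_i\}$ of the divisors, and put $q=e^\xi$ with $\xi=\sum\xi_iD_i$. We write $\C[[\xi]]$ for power series in the $\xi_i$, and $(\xi)$ for the ideal that they generate. By \eqref{divisor} and Proposition \ref{simple},
\begin{equation}\label{polar}
D*{}=-\hbar\sum_\alpha\frac{(D,\alpha)}{(\xi,\alpha)}\,\Omega_\alpha+(\text{a power series in }\xi).
\end{equation}
It follows that the operator $\xi*{}=\sum\xi_i(D_i*)$ has no pole, and that
\begin{equation}\label{euler}
\xi*{}\equiv-\hbar\Omega\mod(\xi).
\end{equation}

Let $\hat S:=S[\hbar^{-1}][[\xi]]$ and $\hat H:=H\otimes_S\hat S$. The nonzero eigenvalues of $\hbar\Omega$ are units in $\hat S$. By Hensel's lemma, there is an idempotent $e\in\hat S[\xi*]$ that reduces modulo $(\xi)$ to the projection onto $\Ker(\Omega)[\hbar^{-1}]$. Since $\xi*$ is invertible on the kernel of $e$, we have
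\begin{equation}\label{escape}
1-e\in(\xi*)\,\hat S[\xi*].
\end{equation}

\begin{lemma}\label{regular}
For every $\gamma\in H$, the matrix $(\gamma*)e=e(\gamma*)$ has entries in $\hat S$.
\end{lemma}

\begin{proof}
Extend scalars to $K[[\xi]]$. By Lemma \ref{rational}, both $s$ and $s\circ(\gamma*)$ are defined over this ring, and they commute with $e$. Apply Lemma \ref{trace}(2) with $q_0=1$, $A=-\Omega$, and $c=0$. It says that the determinant of $s$ on $\Im(e)$ has nonzero constant term. So $s$ is invertible on $\Im(e)$, and $(\gamma*)e$ has entries in $K[[\xi]]$.

These entries also lie in $\hat S[g^{-1}]$. The series $g(e^\xi)$ is nonzero and has complex coefficients, so it acts injectively on $\big(K/S[\hbar^{-1}]\big)[[\xi]]$. Therefore $K[[\xi]]\cap\hat S[g^{-1}]=\hat S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
The ring $\hat S$ is a completion of $S[\hbar^{-1}]\otimes\C[H_2]$, and is therefore flat over $S\otimes\Lambda$. Hence $\hat Q:=Q\otimes_{S\otimes\Lambda}\hat S$ is the subalgebra of $\hat H[g^{-1}]$ generated by $\hat H$, and $\hat Q/(\xi)\hat Q=R[\hbar^{-1}]$. By \eqref{escape}, we have $(1-e)\hat Q\subset(\xi)\hat Q$. By Lemma \ref{regular}, we have $e\hat Q=e\hat H$. Thus
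\begin{equation}\label{fiber}
R[\hbar^{-1}]\;\cong\;e\hat H/(\xi)e\hat H\;\cong\;\Ker(\Omega)[\hbar^{-1}],\qquad f\mapsto(ef)|_{\xi=0}.
\end{equation}
On $H$, this map is the projection along $\Im(\Omega)$. This proves (2), and shows that $\Ker(\psi)\subset\Im(\Omega)$.

For the reverse inclusion we do not invert $\hbar$. By flatness, $Q\otimes_\Lambda\C[[\xi]]$ is a subalgebra of $H\otimes\C[[\xi]][g^{-1}]$, and its quotient by $(\xi)$ is $R$. For $\gamma\in H$, the element $\xi*\gamma=\sum\xi_i(D_i*\gamma)$ maps to zero in $R$. By \eqref{euler}, so does $\hbar\Omega\gamma$. Hence $\psi(\Omega\gamma)=0$.

Next, $(D*)e=e(D*)$ has no pole along the hyperplane $(\xi,\alpha)=0$. By \eqref{polar}, both $\Omega_\alpha e$ and $e\,\Omega_\alpha$ vanish on this hyperplane. Setting $\xi=0$ gives $\Ker(\Omega)\subset\Ker(\Omega_\alpha)$ and $\Im(\Omega_\alpha)\subset\Im(\Omega)$. The rank criterion holds because $\Im(\Omega)\subset V$ are both direct summands of $H$. This completes (1).

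Finally, if $\gamma\in\Ker(\Omega)$, then every $\Omega_\alpha$ kills $\gamma$, so $D*\gamma\in H\otimes\C[[\xi]]$. Therefore $\psi(H)=\psi(\Ker\Omega)$ is closed under multiplication by divisors, which proves (3).
\end{proof}

\subsection{Isolated fixed points}

Assume now that $\tX^T$ is finite. We must show that the product on $\Ker(\Omega)[\hbar^{-1}]$ given by \eqref{fiber} involves no negative powers of $\hbar$. Fix an integral ample divisor $D$ that is general for $q_0=1$, and specialize $q^\beta$ to $x^{(D,\beta)}$.

\begin{lemma}\label{orders}
In every structure constant of the quantum product, the coefficient of $\hbar^j$ has a pole of order at most $j$ at $x=1$.
\end{lemma}

\begin{proof}
Let $K_0:=\operatorname{Frac}H^*_T(*)$ and $\theta:=x\partial_x$. By localization, $H\otimes_SK_0[[\hbar]]$ has a basis $\{\phi_p\mid p\in\tX^T\}$ of orthogonal idempotents for the cup product. We work in this basis.

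We begin with the formal diagonalization of the quantum connection, as in \cite{Giv}. Choose distinct numbers $c_p\in\C$, let $v=\sum c_p\phi_p$, and let $*_\tau$ be the big quantum product at $\tau v$, with $\tau$ a formal variable. Virtual classes in nonzero degree are divisible by $\hbar$ \cite[\S 4]{BMO}, so $v*_\tau$ is congruent to $\operatorname{diag}(c_p)$ modulo $\hbar$. Commutation with $\operatorname{diag}(c_p)$ is bijective on matrices with zero diagonal. We can therefore solve
$$z\partial_\tau P+(v*_\tau)P=PY'$$
order by order in $\hbar$ and $z$, with $Y'$ diagonal, $P\equiv1$ modulo $\hbar$, and all diagonal entries of $P$ equal to $1$. Define $Y$ by
\begin{equation}\label{gauge}
z\theta P+(D*_\tau)P=PY.
\end{equation}
Flatness of the quantum connection says that $z\theta+Y$ commutes with $z\partial_\tau+Y'$. So the off-diagonal part $Y^\circ$ of $Y$ satisfies $z\partial_\tau Y^\circ+[Y',Y^\circ]=0$. Its term of lowest order in $(\hbar,z)$ commutes with $\operatorname{diag}(c_p)$, which forces $Y^\circ=0$. From now on we set $\tau=0$.

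Choose a path from $0$ to $1$ that ends in a line segment, and whose interior avoids $0$, $1$, and the poles of $D*$. Let $\cF_m$ be the $K_0$-span of those convergent series $f\in\C[[x]]$ that continue analytically along the interior of the path and satisfy $\theta^kf=O(|1-x|^{-m-k})$ on it for all $k\geq0$. Then
$$\cF_m\cF_{m'}\subset\cF_{m+m'},\qquad\theta\cF_m\subset\cF_{m+1},\qquad\text{and}\qquad\theta f\in\cF_{m+1}\Rightarrow f\in\cF_m\quad(m\geq1).$$
By Proposition \ref{simple}, $D*{}=D_0+\hbar N$, where $D_0$ is diagonal with entries in $K_0$ and $N$ has entries in $\cF_1[[\hbar]]$.

Let $P_{j,k}$ and $Y_{j,k}$ be the coefficients of $\hbar^jz^k$. We claim that their entries lie in $\cF_{j+k}$. This is clear for $j=0$. For $j\geq1$, Equation \eqref{gauge} gives
$$\theta P_{j,k-1}+[D_0,P_{j,k}]-Y_{j,k}=F_{j,k},$$
where $F_{j,k}$ involves only $N$ and coefficients with smaller $j$, and has entries in $\cF_{j+k}$ by induction. The diagonal entries of this equation prove the claim for $Y_{j,k}$. Consider an off-diagonal position $(p,p')$. If the entries of $D_0$ at $p$ and $p'$ differ, the claim for $P_{j,k}$ in that position follows by induction on $k$. If they agree, then $\theta P_{j,k}=F_{j,k+1}$ in that position, and the claim follows by integration.

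In particular, $P_0:=P|_{z=0}$ and its inverse have entries in the ring $\cF:=\prod_j\hbar^j\cF_j$. The matrix $P_0$ diagonalizes $v*$, whose eigenvalues are distinct, so $\gamma*{}=P_0\Gamma P_0^{-1}$ with $\Gamma$ diagonal for every $\gamma\in H$. Applying this to the unit gives $\Gamma P_0^{-1}(1)=P_0^{-1}(\gamma)$. Each coordinate of $P_0^{-1}(1)$ is $1$ modulo $\hbar$, hence a unit of $\cF$. So $\Gamma$ and $\gamma*$ have entries in $\cF$. The same is true in our original basis, since $K_0[[\hbar]]\subset\cF$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{isolated}]
Restrict to the line $\xi=tD$, so that $x=e^t$, and put $y=t/\hbar$. Let $\gamma_1,\gamma_2\in H$. By Lemma \ref{orders}, the coefficient of $t^{-j}$ in $\gamma_1*\gamma_2$ is divisible by $\hbar^j$, so $\gamma_1*\gamma_2\in H((y))$. By \eqref{divisor}, the matrix $y(D*)$ has entries in $S[[y]]$ and constant term $-\Omega$. Its spectral projector $e$ therefore has entries in $S[[y]]$ as well. It follows that $e(\gamma_1*\gamma_2)\in H((y))$, and so its value at $t=0$ lies in $H$. By \eqref{fiber}, the image of $H$ in $R[\hbar^{-1}]$ is closed under multiplication. It generates $R''$, so it equals $R''$. This proves the first statement.

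Suppose that $\dim H^2(\tX)=1$, and let $f\in Q\otimes_\Lambda\C[[t]]$ have a pole of order $j\geq1$. By Lemma \ref{orders}, its leading term is $(\hbar/t)^j\gamma$ for some $\gamma\in H$. Since $ef$ has no pole, $\gamma\in\Im(\Omega)$. Write $\gamma=(-\Omega)^j\gamma'$ with $\gamma'\in\Im(\Omega)$. Then $f-(D*)^j\gamma'$ has a pole of smaller order, and it has the same image in $R'$ as $f$ because $\psi(\gamma')=0$. By induction, the image of $f$ lies in $\psi(H)$. So $R'\cong H/\Im(\Omega)$, which has no $\hbar$-torsion.
\end{proof}

\subsection{Slices in the affine Grassmannian}

\begin{proof}[Proof of Corollary \ref{slices}]
Here $\tX^T$ is finite. Danilenko \cite{Dan} identifies $H\otimes_SK$ with the weight space $\big(V(\lambda_1)\otimes\cdots\otimes V(\lambda_l)\big)_\mu\otimes K$ for the Langlands dual group, in such a way that quantum multiplication by the $i^{\text{th}}$ tautological divisor is a scalar plus the $i^{\text{th}}$ trigonometric Knizhnik--Zamolodchikov Hamiltonian. The polar part of that Hamiltonian is $\hbar\sum_{j\neq i}C_{ij}/(q_i/q_j-1)$, where $C_{ij}$ is the Casimir tensor acting in factors $i$ and $j$. Hence $\Omega$ is a scalar plus $\pm\frac12C$, where $C$ is the Casimir operator of the tensor product and the sign is the same for all slices.

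By Lemma \ref{trace}(2), zero is the smallest eigenvalue of $-\epsilon\Omega$. So either $\Ker(\Omega)$ is the top eigenspace of $C$ for every slice, or it is the bottom eigenspace for every slice. For $\tX=T^*\PP^2$, these eigenspaces have dimensions $2$ and $1$, while $\dim\IH^*(X)=2$. The first alternative therefore holds. The top eigenspace is $V(\lambda)_\mu$, whose dimension is $\dim\IH^*(X)$ by \cite{Lus}. Now apply Theorems \ref{general} and \ref{isolated}.
\end{proof}

\subsection{Comparison with previous work}\label{sec:comparison}

For a hypertoric variety, the $\Omega_\alpha$ are the operators attached to circuits in \cite{MS}. It is shown in \cite[\S 3]{MP} that their images span $V$ and that $Q$ is generated by divisors. Given these two facts, Theorem \ref{general} specializes to the main theorem of \cite{MP}. McBreen and Proudfoot also observe that the images of the residues lie in $\Ker(\psi)$, assuming a conjectural form of \eqref{divisor}, primitivity of the roots, and flatness of $Q$ over $\Lambda$. Theorem \ref{general}(1) removes these assumptions and shows that the kernel contains nothing else.

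Three things separate our results from the conjecture as stated. We do not assert that the rank condition of Theorem \ref{general}(1) always holds for the sign prescribed in \cite{MP}. When $\tX^T$ is infinite, we obtain surjectivity only after inverting $\hbar$, unless $Q$ is generated by divisors. When $\tX^T$ is finite and $\dim H^2(\tX)>1$, we have not shown in general that $R'=R''$.

\appendix
\section{Sections of the twistor family}

We prove here the vanishing theorem used in Lemma \ref{rational}. Sections that leave the exceptional locus have bounded degree, and we perturb the complex structure so that the remaining configurations are too few to contribute. The first idea is related to McLean's comparison of birational Calabi--Yau manifolds \cite{McL}. The use of integrable deformations to obtain transversality follows Pardon \cite{Par}.

We use the virtual class of \cite{BF} for stable maps to the fibers of a holomorphic submersion, with Douady spaces in place of Hilbert schemes, as in \cite[\S 1]{Sie} and \cite[\S 3 and Appendix A]{Par}. We need only that it has the expected dimension, that it commutes with restriction to a fiber, and that it is the usual class on an algebraic fiber. The equivariant version is obtained from finite-dimensional approximations to the Borel construction.

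\subsection{The vanishing theorem}\label{sec:twistor}

Let $\cL$ be an ample line bundle on $\tX$, and let $\cY\to\mathbb A^1$ be the restriction of the universal Poisson deformation to the line through $c_1(\cL)$. We recall some results of Kaledin and Namikawa; see \cite{Nam} and \cite[\S 2.1]{BPW}. The family is smooth, its zero fiber is $\tX$, and its other fibers are affine. The action of $\cs$ extends, with weight $w$ on both the base coordinate and the fiberwise symplectic form, and $\cL$ extends equivariantly. The action of $T$ extends by universality. The variety $\cX=\Spec\C[\cY]$ is a cone with zero fiber $X$, and $\pi:\cY\to\cX$ is projective.

It follows that $\pi$ is an isomorphism away from the singular locus $\Sigma$ of $X$. Thus $\pi^{-1}(\Sigma)$ has codimension at least two, the fibers of $\pi$ have dimension at most $d$, and $\cY\times_\cX\cY$ is the union of the diagonal with $Z$, which has dimension $\dim\cY-1$. Also $\cY$ has a volume form of weight $(d+1)w$, and $H^1(\cY,\cO)=0$ by Grauert--Riemenschneider vanishing.

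Put $n=2d$. For a variety $M$ with an action of $\cs$, let $E(M)\to\PP^1$ be the bundle with fiber $M$ associated to a principal $\cs$-bundle of degree $\pm n$. We choose the sign so that a function of weight $k$ on $M$ defines a map $E(M)\to\cO(nk)$. Let $E=E(\cY)$.

\begin{theorem}\label{vanishing}
For all but finitely many classes $\sigma$ of degree one over $\PP^1$, the $\bT$-equivariant invariants $\langle\iota_*\gamma_1,\iota_*\gamma_2,\iota_*\gamma_3\rangle^E_{0,3,\sigma}$ all vanish.
\end{theorem}

\subsection{A family of complex structures}

Let $\mathfrak v$ be the space of vector fields on $\cY$ that preserve the ideal in $\C[\cX]$ of the closure of every symplectic leaf $F\subset\Sigma$. It is a finitely generated $\C[\cX]$-module, stable under $\bT$ and closed under brackets. Choose generators $v_1,\ldots,v_N$ that are weight vectors for $\bT$. They span the tangent spaces of $\cY\smallsetminus\pi^{-1}(\Sigma)$, since $\mathfrak v$ contains the product of any vector field with any function vanishing on $\Sigma$. They also span the tangent spaces of each leaf $F$, since $\mathfrak v$ contains the fiberwise Hamiltonian vector fields.

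There are finitely many leaves, and the normalization of each closure $\bar F$ has symplectic singularities \cite[2.3]{Kal}. Let $\tilde F\to\bar F$ be a functorial resolution \cite[Chapter 3]{Kol}. It is an isomorphism over $F$, and it is a composite of blow-ups whose centers are preserved by $\cs$ and by all vector fields. In particular, the $v_i$ lift to $\tilde F$. Below, $M$ denotes either $\cY$ or one of the $\tilde F$, and $M^\circ$ denotes $\cY\smallsetminus\pi^{-1}(\Sigma)$ or $F$, respectively.

Trivialize the principal bundle over an affine line with coordinate $x$. Fix a disc $\Delta$ in this line and three distinct points $x_1,x_2,x_3$ outside its closure. Let $W_0$ be a finite-dimensional complex vector space of compactly supported smooth functions on $\Delta$, to be chosen below, and let $W=W_0^N$. For $a\in W$, change the complex structure of $E(M)$ over $\Delta$ by replacing the antiholomorphic tangent vector $\partial_{\bar x}$ with
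$$\partial_{\bar x}+\sum_ia_i(x)v_i.$$
This vector field commutes with the antiholomorphic coordinate vector fields of $M$ and $W$. By the Newlander--Nirenberg theorem, we obtain a complex structure on $W\times E(M)$. The projection to $W\times\PP^1$ is a holomorphic submersion, and over $a=0$ we recover $E(M)$. The torus $\bT$ acts holomorphically if we let it act on $W$ so that $a\mapsto\sum a_iv_i$ is equivariant.

A {\bf solution} is a pair $(a,u)$, where $u$ is a section of $E(M)$ that is holomorphic for the structure given by $a$. Over $\Delta$, this means that
\begin{equation}\label{cr}
\partial u/\partial\bar x=\sum_ia_i(x)\,v_i(u).
\end{equation}
Write $\bar u$ for the induced section of $E(\cX)$. Call the solution {\bf nondegenerate} if $u$ meets $E(M^\circ)$. Fix a compact neighborhood of the cone point of $\cX$, and call the solution {\bf small} if $\bar u(\bar\Delta)$ lies in this neighborhood and $|a|<\varepsilon$.

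\begin{lemma}\label{transverse}
We may choose $W_0$, $\varepsilon>0$, and an integer $b$ so that every small nondegenerate solution $(a,u)$ has the following properties.
\begin{enumerate}
\item Near $(a,u)$, the solutions form a complex manifold of dimension $\dim W+\dim M+\deg u^*TM$. Evaluation at $(x_1,x_2,x_3)$ is a submersion, as is evaluation at any one point of $\PP^1$.
\item If $M=\cY$, then $\deg u^*\cL\leq b$.
\item If $M=\tilde F$ has dimension $2d'$, then $\deg u^*TM\leq nwd'$.
\end{enumerate}
\end{lemma}

\begin{proof}
All three parts use the same construction. Let $\mathcal E$ be a $\cs$-equivariant vector bundle on $M$, with lifts $\tilde v_i$ of the $v_i$ to derivations of $\mathcal E$. By \eqref{cr}, the rule
$$\bar\partial(\eta\circ u)=\sum_ia_i\,(\tilde v_i\eta)\circ u\;d\bar x,$$
for local holomorphic sections $\eta$ of $\mathcal E$, defines a holomorphic structure on $u^*\mathcal E$ that extends the usual one outside $\Delta$. Suppose that $\eta_1,\ldots,\eta_k$ are homogeneous global sections whose $\C[\cX]$-span is preserved by the $\tilde v_i$. They define a holomorphic map
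\begin{equation}\label{model}
(\cV,\bar\partial+A)\longrightarrow u^*\mathcal E.
\end{equation}
Here $\cV$ is a sum of $k$ line bundles on $\PP^1$ that does not depend on $(a,u)$, and each entry of $A$ has the form $\sum_ia_i\,f_i(\bar u)\,d\bar x$ for fixed $f_i\in\C[\cX]$. For small solutions, the supremum norm of $A$ is therefore $O(\varepsilon)$, uniformly in $u$.

(1) Take $\mathcal E=TM$ with the Lie derivatives, and $\eta_j=v_j$. The $\bar\partial$-operator of $u^*TM$ is then the linearization of \eqref{cr}, and \eqref{model} is generically surjective. Regard $W$ as a space of $(0,1)$-forms with values in $\cV$. Let $I$ be either $\{x_1,x_2,x_3\}$ or a single point, fix $p>2$, and consider the operator
$$L^p_1(\cV)\oplus W\longrightarrow L^p(\Omega^{0,1}\otimes\cV)\oplus\cV|_I,\qquad(\eta,\dot a)\mapsto\big((\bar\partial+A)\eta-\dot a,\;\eta|_I\big).$$
Its cokernel is dual to the space of meromorphic $\cV^*$-valued one-forms that have at most simple poles on $I$, are holomorphic elsewhere, and annihilate $W$. A nonzero form cannot annihilate all test functions on $\Delta$, so for $A=0$ the operator is surjective when $W_0$ is large. Surjectivity is an open condition on $A$ and $I$, and $\PP^1$ is compact. Hence one choice of $W_0$ and $\varepsilon$ works for all $I$ and all small solutions.

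Now consider the analogous operator for $u^*TM$. A form annihilating its image pulls back along \eqref{model} to a form annihilating the image of the operator above. The pullback is therefore zero, and so is the form, by generic surjectivity. The implicit function theorem gives (1).

(2) Take $\mathcal E=\cL^{-1}$. The $v_i$ lift because $H^1(\cY,\cO)=0$. Let the $\eta_j$ generate the $\C[\cX]$-module $H^0(\cY,\cL^{-1})$. They generate $\cL^{-1}$ on $M^\circ$, so \eqref{model} is generically surjective. Choose $b$ with $H^1(\PP^1,\cV(b-1))=0$. After shrinking $\varepsilon$, this vanishing persists for $\bar\partial+A$. It follows that $H^1\big(\PP^1,u^*\cL^{-1}(b-1)\big)=0$, which says that $\deg u^*\cL\leq b$.

(3) The top power of the symplectic form of $F$ extends to a regular form $\eta$ of weight $wd'$ on $\tilde F$. Its Lie derivative along $v_i$ is $f_i\eta$, where $f_i$ is regular on $F$. The boundary of $F$ has codimension at least two in $\bar F$, so $f_i$ is regular on the normalization, and hence on $\tilde F$. Thus $\eta\circ u$ is a nonzero section of $\det(u^*TM)^{-1}\otimes\cO(nwd')$ that is holomorphic for some holomorphic structure. This line bundle must have non-negative degree.
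\end{proof}

\begin{lemma}\label{lift}
If $(a,u)$ is a degenerate solution for $\cY$, then there is a leaf $F\subset\Sigma$ and a nondegenerate solution $(a,\tilde u)$ for $\tilde F$ inducing the same section $\bar u$ of $E(\cX)$.
\end{lemma}

\begin{proof}
Let $f_1,\ldots,f_k$ be local generators of an ideal preserved by the $v_i$. By \eqref{cr}, their values along a solution satisfy a linear system $\bar\partial f=Af$, and so form a holomorphic section of a holomorphic vector bundle. Either this section is identically zero, or its zeros are isolated and the line that it spans extends smoothly across them.

Applied to the ideals of leaf closures, this shows that $\bar u$ lies in one leaf $F$ outside a finite set. Applied in turn to the centers of the blow-ups, it shows that $\bar u$ lifts to a smooth section $\tilde u$ of $E(\tilde F)$. The lift is a solution on a dense set, hence everywhere.
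\end{proof}

\subsection{The dimension count}

\begin{proof}[Proof of Theorem \ref{vanishing}]
Let $\cM$ be the space of genus zero stable maps to $E$ of class $\sigma$, with three marked points lying over $x_1,x_2,x_3$. Our invariants are integrals over $\cM$ of classes pulled back by $\ev:\cM\to\cY^3$. Its virtual dimension is
$$\nu=2d+1+nw(d+1).$$
Let $\cM_W\to W$ be the corresponding space for the deformed complex structures. A point of $\cM_W$ consists of a solution $(a,u)$ together with trees of rational curves in fibers of $E$. The trees are contracted by $\pi$.

Embed $\cX$ equivariantly in a vector space with coordinates of weight at most $k$. Evaluating $\bar u$ at more than $nk$ points outside $\bar\Delta$, and recording $a$, gives an equivariant holomorphic map $\phi:\cM_W\to W\times U$, where $U$ is a representation of $\bT$. For $a=0$, these evaluations embed the space of sections of $E(\cX)$ as a closed subscheme of $U$. Since $\pi$ is projective, $\phi:\cM\to U$ is proper. It suffices to show that
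\begin{equation}\label{class}
(\ev,\phi)_*[\cM]^\vir\in H^*_\bT(\cY^3\times U)
\end{equation}
is zero for almost all $\sigma$.

The fiber $\phi^{-1}(0)$ consists of stable maps to the projective variety $E(\pi^{-1}(0))$. If $\cM$ is nonempty, then so is this fiber, by properness and the conical action. Hence only finitely many classes with $(\cL,\sigma)\leq b$ occur, and we may assume that $(\cL,\sigma)>b$.

We now work equivariantly for the maximal compact subgroup of $\bT$. Choose a compact invariant neighborhood $\mathcal K\subset\cM_W$ of $\phi^{-1}(0)$ on which all solutions are small. Let $\mathbb B\subset W\times U$ be an invariant open ball about the origin that misses $\phi(\partial\mathcal K)$, and put $\mathcal U=\operatorname{int}(\mathcal K)\cap\phi^{-1}(\mathbb B)$. Then $\mathcal U\to\mathbb B$ is proper. After shrinking $\mathbb B$, we also have $\cM\cap\phi^{-1}(\mathbb B)\subset\mathcal U$. Restriction to $a=0$ therefore takes $(\ev,\phi)_*[\mathcal U]^\vir$ to the class \eqref{class}, when we identify the cohomology groups of both ambient spaces with that of $\cY^3$. The image of $\mathcal U$ in $\cY^3\times\mathbb B$ is a closed analytic subset, and we are done if its dimension is less than $\nu':=\nu+\dim W$.

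The image of a stable map is determined by $a$, by $\bar u$, and by the images $y_1,y_2,y_3\in\cY$ of the marked points, which satisfy $\pi(y_i)=\bar u(x_i)$. By Lemma \ref{transverse}(1), the small nondegenerate solutions for $\cY$ lie in a manifold of dimension $\nu'$. There are three cases.
\begin{itemize}
\item {\em The solution is nondegenerate, and $y_i\neq u(x_i)$ for some $i$.} Each pair $(u(x_j),y_j)$ lies in $\cY\times_\cX\cY$, and at least one lies in $Z$. Evaluation at $(x_1,x_2,x_3)$ is a submersion and $\dim Z=\dim\cY-1$, so these data form a set of dimension at most $\nu'-1$.

\item {\em The solution is nondegenerate, and $y_i=u(x_i)$ for all $i$.} Since $\deg u^*\cL\leq b<(\cL,\sigma)$, some tree is nonconstant. Hence $u(x)\in\pi^{-1}(\Sigma)$ for some $x\in\PP^1$. For each $x$, this condition has codimension at least two. Letting $x$ vary, we again obtain a set of dimension at most $\nu'-1$.

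\item {\em The solution is degenerate.} By Lemma \ref{lift}, $\bar u$ comes from a small nondegenerate solution for some $\tilde F$ of dimension at most $2(d-1)$. By parts (1) and (3) of Lemma \ref{transverse}, such solutions depend on at most $\dim W+(2+nw)(d-1)$ parameters. The points $y_i$ add at most $3d$ more. The total is at most $\nu'-(3+2nw-3d)$, which is less than $\nu'$ because $n=2d$.
\end{itemize}
The image of $\mathcal U$ thus has dimension less than $\nu'$, and \eqref{class} vanishes.
\end{proof}

\end{document}
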